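# Controlling a leaky tap at the noise limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the largest noise under which a leaky tap can be held at an unstable fixed point by small changes of its viscosity. The threshold covers simultaneous dynamical and measurement noise, and applies to any controllable and observable saddle with one unstable direction. Below it an explicit rule never fails. Above it every controller, however nonlinear and whatever its memory, fails with probability one. For measurement noise above the threshold we also obtain, in closed form, the greatest possible mean lifetime of the control. At the multiplier reported for the tap, the tolerable measurement noise is 9.3 times that of the Ott, Grebogi and Yorke rule, and at least 3.2 times that of any linear time-invariant feedback.

Classification numbers: 05.45.Gg, 05.40.Ca, 47.55.D-

---

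The dripping faucet has been a standard example of dissipative chaos since Rössler's suggestion [1] and the experiments of Shaw and coworkers [2]. Much of its behavior is captured by an oscillator whose mass grows steadily and falls abruptly when a drop detaches. Sánchez-Ortiz and Salas-Brito (SOSB) developed the version used here [3], D'Innocenzo and Renna gave an analytical approximation to it [4], and later work related such models to the hydrodynamics [5].

Ilarraza-Lomelí, Arizmendi and Salas-Brito [6] showed numerically that the method of Ott, Grebogi and Yorke (OGY) [7], acting on the viscosity, stabilizes periodic dripping in the analytical model. Their control survived small fluctuations of the inflow. Chaotic bursts appeared, however, once the timing errors exceeded about half a per cent of the range of drip intervals. Their study leaves open whether this limit belongs to the tap or to the rule. Periodic forcing can also regularize the dripping [8], but it does so by creating a new orbit.

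The noise resistance of OGY control has been improved by using several parameters [9], by applying the maximal perturbation outside the usual control window [10], and by optimizing the feedback matrix [11]. Control theory provides the best linear feedback against bounded noise [12], and characterizes nonlinear feedback implicitly, through dynamics on information sets [13]. Explicit limits are known for related problems: sufficient conditions for disturbances to defeat a constrained controller [14], scalar systems with delay and quantization [15], and scalar identification experiments with exact measurements [16]. We know of no formula for the noise that the best of all controllers can tolerate when both the dynamics and the measurements are noisy, nor for how long it can last beyond that level.

Our aim is to give both formulas in the regime of small perturbations for which the OGY method was designed. We treat the nonlinear return map, and we verify our hypotheses exactly for a family of SOSB taps.

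Several ingredients are borrowed. The largest region that a bounded control can recover is well known [17], and saturating the perturbation to exploit it is the idea of Aston and Bird [10]. The duality used for our estimator comes from optimal recovery [18]. A link between stabilization and sequential estimation appears, for communication channels, in [19]. The new results are the exact matching of the limits of estimation and actuation (Theorem 1) and the lifetime law (Theorem 2).

We first recall the model, with the breakup rule of [6]. Between drops,

$$\dot x=y,\qquad \dot y=-\frac{x+\beta y}{m}+g,\qquad \dot m=f. \tag{1}$$

When $x$ reaches 1, a drop of mass $\Delta m=hmy$ detaches and the motion restarts from

$$x=e^{-\Delta m},\qquad m\to m-\Delta m,\qquad y\ \text{unchanged}. \tag{2}$$

Consider a period-one orbit with drip interval $t_F$. Let $X_n$ be the deviation of $(m,y)$ from that orbit just before the $n$th detachment. During the following interval the viscosity is $\beta+u_n$ and the inflow is $f+w_n$. The interval is measured with an error $v_n$, and the *reading* $r_n$ is the measured value minus $t_F$. Near the orbit,

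$$\begin{aligned}X_{n+1}&=DX_n+Bu_n+Gw_n+\eta_n,\\ r_n&=c\cdot X_n+d_1u_n+d_2w_n+v_n+\eta_n',\end{aligned} \tag{3}$$

where $\eta_n$ and $\eta'_n$ are $C^2$ functions of $(X_n,u_n,w_n)$ that vanish at the origin together with their first derivatives. Our theorems hold for any system (3), in any dimension, that satisfies the following hypothesis.

**(H)** $D$ has a simple real eigenvalue $\lambda$ with $\mu=|\lambda|>1$, and its other eigenvalues lie inside the unit circle. The right and left eigenvectors $e_u,f_u$ of $\lambda$ satisfy

$$c\cdot e_u\ne0,\qquad b=f_u\cdot B\neq0,\qquad a=f_u\cdot G\ne0 .$$

Thus the instability is visible in the drip intervals and responds to both viscosity and inflow. We normalize $c\cdot e_u=f_u\cdot e_u=1$. We write $z_n=f_u\cdot X_n$ for the unstable coordinate and $\Pi X=X-(f_u\cdot X)e_u$ for the stable part.

The value $\lambda=-1.24$ was found numerically in [6]. The exact equations (1) and (2) realize this multiplier, and every other negative unstable one.

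**Proposition 1.** *For $0<\Delta\le\ln4$ set*

$$f=\frac{\sqrt{\Delta/3}}{\pi},\qquad \beta=\frac f2,\qquad g=\frac{1-e^{-\Delta}}{\Delta},\qquad h=\frac{3}{4fg}.$$

*The tap then has a period-one orbit with drops of mass $\Delta$. There is $\Delta_*\in(0,\ln 4)$ such that* (H) *holds for $0<\Delta<\Delta_*$, and on this range $\lambda$ takes every value in $(-\infty,-1)$.*

*Proof.* Put $s=2\sqrt m/f$ and $k=gf^2/4=(1-e^{-\Delta})/(12\pi^2)$. With primes denoting $d/ds$, equations (1) become

$$x''+\Big(\frac{2\beta}{f}-1\Big)\frac{x'}{s}+x=ks^2,\qquad y=\frac{2x'}{fs}.$$

For $\beta=f/2$, a solution on $2\pi\le s\le4\pi$ is

$$x=k(s^2-2+2A\cos s),\qquad A=\frac{6\pi^2}{1-e^{-\Delta}}-8\pi^2+1\ge1 .$$

It starts at $x=e^{-\Delta}$ and first reaches 1 at $s=4\pi$. The mass grows from $\Delta/3$ to $4\Delta/3$, and $y=fg>0$ at both ends. Hence (2) closes the orbit, and the return map is smooth near it.

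Let $\sigma=\delta s/s$, $q=\delta y/y$ and $\chi=q+A\sigma$ describe a perturbation just before a detachment. The subscripts 0 and 1 will refer to the restart and to the next detachment. Rule (2) gives

$$\sigma_0=\sigma-\tfrac32q,\qquad q_0=q,\qquad \delta x_0=-\Delta e^{-\Delta}(2\sigma+q).$$

The variation $\varphi$ of $x$ at fixed $s$ obeys $\varphi''+\varphi=0$. At either end, in terms of the perturbations there, $\varphi=\delta x-2ks^2\sigma$ and $\varphi'=2ks\chi$. The $2\pi$-periodicity of $\varphi$ therefore gives

$$4\sigma_1-\sigma_0=\frac{3\Delta\,(2\sigma+q)}{2(e^\Delta-1)},\qquad \chi_1=\frac{q+A\sigma_0}{2}.$$

In the coordinates $(\sigma,\chi)$ this reads

$$D=\begin{pmatrix}1-E+EA/2&-E/2\\ 3A^2/4&1/2-3A/4\end{pmatrix},\qquad E=\frac34\Big(1-\frac{\Delta}{e^\Delta-1}\Big)\in\Big(0,\frac12\Big).$$

The characteristic polynomial $Q$ of $D$ satisfies

$$Q(1)=\tfrac12E(1+A)>0,\qquad Q(-1)=\tfrac32(1-E)(A_c-A),\qquad A_c=\frac{2-E}{1-E}\in(2,3).$$

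As $\Delta$ grows to $\ln4$, $A$ decreases from $\infty$ to 1 while $A_c$ increases, so they cross at a unique $\Delta_*$. For $\Delta<\Delta_*$ we have $A>2$, and the eigenvalues satisfy $\lambda<-1<\lambda_s<1$.

As $\Delta\to0$ the trace tends to $-\infty$, and so does $\lambda$. At $\Delta_*$ one eigenvalue is $-1$, and the other exceeds $1/2$ because $Q(1)<1$. By continuity, $\lambda$ covers $(-\infty,-1)$.

The drip interval changes by $\frac23t_F(4\sigma_1-\sigma_0)$, a nonzero multiple of $2\sigma+q$. An eigenvector with $2\sigma+q=0$ would have $\sigma_1=\sigma\ne0$, contradicting $Q(1)>0$. Hence $c\cdot e_u\neq0$.

It remains to show that $B$ and $G$ are not stable vectors. By the second row of $D$, the stable direction has slope

$$\frac{\chi}{\sigma}=\frac{3A^2}{3A+4\lambda_s-2}>1 .$$

Put $J_i=\int_{2\pi}^{4\pi}s^{-i}\sin^2s\,ds$. A viscosity change $u$ adds the forcing $-(2u/f)x'/s$ to the equation for $\varphi$. Variation of constants gives

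$$B=\frac{2A}{f}\Big(\frac{J_1}{16\pi^2},\ \frac{J_2}{8\pi}\Big),$$

whose slope is $2\pi J_2/J_1<1$.

For an inflow change $w$, keep $s$ defined by the nominal $f$. The forcing is then $(w/f)(x'/s-2x'')$, and the end relation becomes $\varphi'=2ks(\chi-w/f)$. This gives

$$G=\frac1f\Big(-\frac{AJ_1}{16\pi^2},\ \frac{1+A}{2}-\frac{AJ_2}{8\pi}\Big),$$

whose slope is negative since $J_2<1$. Hence $b\ne0$ and $a\neq0$. ∎

We now state the control problem. A *controller* is any measurable rule that chooses $u_n\in[-\varepsilon,\varepsilon]$ from $r_0,\dots,r_{n-1}$. Randomized rules are covered by conditioning on their random numbers. As in [6], the noises are uniform: the $v_n$ lie in $[-V,V]$ and the $w_n$ in $[-W,W]$, with $V>0$ and $W\ge0$. They are independent of each other and of $X_0$.

Throughout, $V/\varepsilon$ and $W/\varepsilon$ are fixed, $\varepsilon$ is small, and $X_0=O(\varepsilon)$. The letter $C$ denotes constants that do not depend on $\varepsilon$, on $n$ or on the noise realization, nor on the controller in statements about all controllers.

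The tap is *held* if $X_n$ stays forever in a fixed small ball $\mathcal N$ about the origin, and *lost* otherwise. From (3),

$$\begin{aligned}\Pi X_n&=D^n\Pi X_0+\sum_{j=1}^nD^{j-1}\Pi\,(Bu+Gw+\eta)_{n-j},\\ z_n&=-\sum_{j\ge0}\lambda^{-j-1}(bu+aw+f_u\cdot\eta)_{n+j}.\end{aligned} \tag{4}$$

The first formula holds for every orbit, and the second for held orbits. For a held orbit, $S=\sup|X_n|$ thus satisfies $S\le C(\varepsilon+S^2)$. Taking $\mathcal N$ small enough, we conclude that

$$\text{a held orbit satisfies } |X_n|\le C_1\varepsilon\ \text{ for all } n. \tag{5}$$

The two noises can be merged into one. Define

$$\zeta_n=z_n+a\sum_{j\ge0}\lambda^{-j-1}w_{n+j},\qquad \bar r_n=r_n-d_1u_n-\sum_{j\ge1}(c\cdot D^{j-1}\Pi B)\,u_{n-j},$$

where controls, noises and readings are zero at negative times. The variable $\zeta_n$ involves the future inflow and is used only in the analysis. The corrected reading $\bar r_n$ is available to the controller. In the linearized system ($\eta=\eta'=0$),

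$$\zeta_{n+1}=\lambda\zeta_n+bu_n,\qquad \bar r_n=\zeta_n+N_n+c\cdot D^n\Pi X_0, \tag{6}$$

where $N_n=v_n+\sum_{j\in\mathbb Z}\gamma_jw_{n-j}$ and

$$\gamma_j=c\cdot D^{j-1}\Pi G\ \ (j\ge1),\qquad \gamma_0=d_2-\frac a\lambda,\qquad \gamma_j=-a\lambda^{j-1}\ \ (j\le-1).$$

Two lengths govern (6). The first is the reach of the control,

$$R=\frac{|b|\varepsilon}{\mu-1}.$$

Since $|\zeta_{n+1}|-R\ge\mu(|\zeta_n|-R)$, nothing can bring back a state with $|\zeta_n|>R$.

The second is the resolution of the readings. For a finite real sequence $\alpha=(\alpha_0,\dots,\alpha_L)$, the largest value of $\sum_j\alpha_jN_{-j}$ over doubly infinite noises within the bounds is

$$\rho_\alpha=V\|\alpha\|_1+W\|\alpha*\gamma\|_1,$$

where $*$ denotes convolution. Put

$$\rho=\inf\Big\{\rho_\alpha:\ \sum_j\alpha_j\lambda^{-j}=1\Big\},\qquad \boxed{\ \theta=\frac{R}{\mu^2\rho}=\frac{|b|\,\varepsilon}{\mu^2(\mu-1)\,\rho}\ } \tag{7}$$

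For each $L$ the infimum is a linear program. When timing errors dominate, it has a closed form. With $\Gamma=\|\gamma\|_1$,

$$\rho=V+W\Gamma\qquad\text{whenever}\qquad W\Gamma\le\frac{\mu-1}{\mu+1}V. \tag{8}$$

Indeed, $\alpha=(1)$ gives $\rho\le V+W\Gamma$. Conversely, take $v_0=V$ and $w_{-j}=W\operatorname{sgn}\gamma_j$. The condition in (8) says that $(V+W\Gamma)/\mu+W\Gamma\le V$. The earlier errors $v_{-j}$ can therefore be chosen so that $N_{-j}=(V+W\Gamma)\lambda^{-j}$ for all $j\ge0$. Every $\alpha$ in (7) then has $\rho_\alpha\ge V+W\Gamma$.

For the two-dimensional map of the tap,

$$\Gamma=\Big|d_2-\frac a\lambda\Big|+\frac{|a|}{\mu(\mu-1)}+\frac{|c\cdot\Pi G|}{1-|\lambda_s|}.$$

Given $\alpha$ as in (7), our control rule is

$$\hat\zeta_n=\sum_{j=0}^L\alpha_j\Big(\lambda\bar r_{n-1-j}+b\sum_{i=0}^j\lambda^{i-j}u_{n-1-i}\Big),\qquad u_n=-\operatorname{sat}\big(\lambda\hat\zeta_n/b\big), \tag{9}$$

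where $\operatorname{sat}$ clips its argument to $[-\varepsilon,\varepsilon]$.

**Theorem 1.** *Assume* (H).

(i) *Let $\theta>1$, and choose $\alpha$ in* (7) *with $\mu^2\rho_\alpha<R$. There is $\delta>0$ such that, for all small $\varepsilon$, rule* (9) *holds the tap for every $|X_0|\le\delta\varepsilon$ and every noise sequence within the bounds.*

(ii) *Let $\theta<1$. For all small $\varepsilon$, every controller loses the tap with probability one. If $W>0$, this is so even when $X_0$ is known exactly. If $W=0$, it is so whenever $X_0$ has a probability density.*

*Proof of* (i). Let $\zeta,\hat\zeta$ be any numbers and $u=-\operatorname{sat}(\lambda\hat\zeta/b)$. Then $\lambda\zeta+bu$ is the point of $[\lambda\zeta-|b|\varepsilon,\lambda\zeta+|b|\varepsilon]$ closest to $\lambda(\zeta-\hat\zeta)$. Hence

$$|\lambda\zeta+bu|\le\max\big\{\mu|\zeta|-|b|\varepsilon,\ \mu|\zeta-\hat\zeta|\big\}. \tag{10}$$

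Saturation and estimation error thus enter through a maximum and do not add up. This is the reason the threshold can be attained.

Set $X_n=0$ for $n<0$ and regard $X_0$ as a remainder $\eta_{-1}$. Then (3) and (9) hold at all integer times. Fix $R'$, proportional to $\varepsilon$, with $\mu^2\rho_\alpha<R'<R$. We show by induction on $n$ that

$$|\zeta_i|\le R'\quad(i\le n),\qquad |\eta_i|,|\eta_i'|\le\delta\varepsilon\quad(i<n).$$

This is true for very negative $n$, because $\zeta_i\to0$ as $i\to-\infty$.

Suppose it is true at $n$. The definition of $\zeta_n$ and the first formula in (4) give $|X_n|\le C\varepsilon$, with $C$ independent of $\delta\le1$. For $n\geq 0$ the next remainders are thus at most $C\varepsilon^2\le\delta\varepsilon$. For $n<0$ they satisfy this bound by definition.

The remainders alter the relations $\zeta_{i+1}=\lambda\zeta_i+bu_i$ and $\bar r_i=\zeta_i+N_i$ by at most $C\delta\varepsilon$. Inserting these relations in (9) gives

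$$\hat\zeta_n-\zeta_n=\lambda\sum_j\alpha_jN_{n-1-j}+O(\delta\varepsilon).$$

By (10),

$$|\zeta_{n+1}|\le\max\big\{R'-(\mu-1)(R-R'),\ \mu^2\rho_\alpha\big\}+C\delta\varepsilon ,$$

which is at most $R'$ if $\delta$ is small. This closes the induction, and $|X_n|\le C\varepsilon$ for all $n$.

*Proof of* (ii) *for $W>0$.* Fix $\rho'$, proportional to $\varepsilon$, with $R/\mu^2<\rho'<\rho$. We first construct a noise that displaces the state without affecting the readings.

The vectors $(N_0,\dots,N_{-L})$ produced by doubly infinite noises within the bounds form a compact convex set. Its support function is $\rho_\alpha$, and $\rho_\alpha\ge\rho\sum_j\alpha_j\lambda^{-j}$ for every $\alpha$. The set therefore contains $\rho(1,\lambda^{-1},\dots,\lambda^{-L})$. By compactness, a single noise has $N_{-j}=\rho\lambda^{-j}$ for all $j\ge0$.

Multiply this noise at time $n$ by $(\rho'/\rho)(1-|n|/K)_+$. Since $\sum|j\gamma_j|$ and $\sup_{j\geq 0} j\mu^{-j}$ are finite, the result has $N_{-j}=\rho'\lambda^{-j}+O(\varepsilon/K)$, uniformly in $j\ge0$. For large $K$ the error can be absorbed in $v_{-j}$. After shifting time by $M>K$, we obtain a noise $\tilde\omega=(\tilde v,\tilde w)$ with

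$$\sup|\tilde v|<V,\qquad \sup|\tilde w|<W,\qquad N_n=\rho'\lambda^{n-M}\quad(n\le M),$$

and with $\tilde w$ supported in $(M-K,M+K)$.

Drive the linearized system with $\tilde\omega$, starting from $X_0=0$ and with $u=0$. Then $\zeta_0=O(\varepsilon\mu^{-M})$. Since $a\ne0$, changing $\tilde w_0$ by $O(\varepsilon\mu^{-M})$ makes $\zeta_0=-\rho'\lambda^{-M}$. We change $\tilde v$ by the same order so that the $N_n$ are unaffected. For large fixed $M$ both bounds remain strict. By (6), this noise produces

$$r_0=\dots=r_M=0,\qquad |\zeta_{M+2}|=\mu^2\rho'.$$

Now take any controller, any $|X_0|\le C_1\varepsilon$ and any small noise $\omega$, still in the linearized system. By linearity and induction on time, the noises $\omega\pm\tilde\omega$ produce the same readings $r_0,\dots,r_M$ and the same controls $u_0,\dots,u_{M+1}$. Their values of $\zeta_{M+2}$ differ by $2\mu^2\rho'$. One of the two runs therefore has $|\zeta_{M+2}|\ge\mu^2\rho'>R$.

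The excess over $R$ then grows geometrically, while $|\zeta_n-z_n|\le C\varepsilon$. Hence that run has $|X_{M'}|>2C_1\varepsilon$ at a fixed time $M'>M+K$. Let $\omega$ range over a cube in the noise coordinates $0\le n<M'$, with side proportional to $\varepsilon$ and small enough that both translates lie within the bounds. The noise density is constant. So the event $|X_{M'}|>2C_1\varepsilon$ has at least half the probability of the cube. Call this lower bound $p>0$. It is independent of $\varepsilon$, of $X_0$ and of the controller.

Finally, restore the nonlinear terms. For identical controls and inflows, the states and true intervals of the two systems differ by at most $C\varepsilon^2$ up to time $M'$. Two uniform distributions of width $2V$ whose centers differ by $C\varepsilon^2$ can be coupled to agree with probability at least $1-C\varepsilon$. Coupling the readings one after another, the two systems receive the same controls with probability at least $1-C\varepsilon$.

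The nonlinear system thus has $|X_{M'}|>C_1\varepsilon$ with probability at least $p/2$. Conditioning on the whole past at a multiple of $M'$ only fixes a new starting point and a new controller. The probability of satisfying (5) for $jM'$ drops is therefore at most $(1-p/2)^j$, which tends to zero. The case $W=0$ is proved together with Theorem 2. ∎

We turn to pure measurement noise, which is what destroyed the control in [6]. For $W=0$, equations (7) and (8) give $\theta=V_c/V$, where

$$V_c=\frac{|b|\,\varepsilon}{\mu^2(\mu-1)}. \tag{11}$$

We compare (11) with the usual methods in the linearized system, starting from $X_0=0$.

With $\alpha=(1)$, the estimate in (9) is $\hat\zeta_n=z_n+\lambda v_{n-1}$. The OGY rule, fed with this estimate, applies $-\lambda\hat\zeta_n/b$ inside the window $|\hat\zeta_n|\le\xi_*=|b|\varepsilon/\mu$ and nothing outside it. After an active step, $\hat\zeta_{n+1}=-\lambda^2v_{n-1}+\lambda v_n$. The rule therefore remains active if $\mu(\mu+1)V\le\xi_*$.

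If $V$ is larger, two errors just above that level switch it off. Further errors of the same size, with $\lambda v_{n-1}$ of the sign of $z_n$, keep it off while $z_n$ diverges. Its threshold is thus

$$V_{\rm OGY}=\frac{\mu-1}{\mu+1}\,V_c . \tag{12}$$

Next take any linear time-invariant feedback, with arbitrary memory, that makes the loop exponentially stable. Let $q_j$, $j\ge1$, be the response of $u_j$ to the single error $v_0=1$. The second formula in (4) gives $\sum_jq_j\lambda^{-j}=0$.

The controller sees the initial state $X_0=e_u$ exactly as it sees the errors $v_n=\lambda^n$. It therefore responds with $u_n=\sum_{j\le n}q_j\lambda^{n-j}=-\sum_{j>n}q_j\lambda^{n-j}$, and (4) now gives $b\sum_jjq_j\lambda^{-j-1}=1$.

Put $c_\mu=\max_{i\in\mathbb N}i/(1+\mu^i)$, so that $|i-c_\mu|\le c_\mu\mu^i$ for all integers $i\geq 0$. The two identities yield

$$\frac1{|b|}=\Big|\sum_{i\ge0}(i-c_\mu)\,q_{i+1}\lambda^{-i-2}\Big|\le\frac{c_\mu}{\mu^2}\|q\|_1 .$$

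Keeping $|u_n|\le\varepsilon$ for all error sequences requires $V\|q\|_1\le\varepsilon$. Hence

$$V_{\rm linear}\le(\mu-1)\,c_\mu V_c<V_c, \tag{13}$$

where the last inequality follows from $\mu^i\ge1+i(\mu-1)$. For $\mu=1.24$ the maximum defining $c_\mu$ is at $i=6$. Equations (12) and (13) then give $V_c/V_{\rm OGY}=28/3$ and $V_c/V_{\rm linear}>3.2$.

Above $V_c$ the control must fail, but it can last a long time. Define its *lifetime* $T$ as the first $n\ge1$ at which $X_n$ is beyond rescue, meaning that no sequence of controls in $[-\varepsilon,\varepsilon]$ keeps $X_n,X_{n+1},\dots$ in $\mathcal N$. We take $X_0=z_0e_u$ with $z_0$ uniform in $[-\mu V,\mu V]$. This is the uncertainty left by one previous reading.

The answer involves a Markov chain on $j=0,1,2,\dots$. It starts at 0, and from $j$ it jumps to 0 with probability $\theta\mu^{-j}$ and to $j+1$ otherwise. Let $P_n$ be the probability that it is at 0 after $n$ steps.

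**Theorem 2.** *Assume* (H), *$W=0$ and $\theta=V_c/V<1$. For small $\varepsilon$, every controller satisfies*

$$\operatorname{Prob}(T>n)\le(1+C\varepsilon)^nP_n\quad\text{for all } n,$$

*and a single controller satisfies $\operatorname{Prob}(T>n)\ge(1-C\varepsilon)^nP_n$ for all $n$. The greatest mean lifetime is*

$$\boxed{\ \sup_{\rm controllers}\langle T\rangle=\prod_{j=0}^{\infty}\frac1{1-\theta\mu^{-j}}+O(\varepsilon).\ } \tag{14}$$

*Proof.* As long as $|z_i|\le2R$ for $1\le i\le n$, the first formula in (4) gives $|X_i|\le C\varepsilon$ by induction, so the remainders are $O(\varepsilon^2)$. Put $R_\pm=R\pm C_2\varepsilon^2$, with $C_2$ large. Then

$$\max_{1\le i\le n}|z_i|\le R_-\ \Longrightarrow\ T>n\ \Longrightarrow\ \max_{1\le i\le n}|z_i|\le R_+ .$$

For the first implication, (10) shows that the control $-\operatorname{sat}(\lambda z/b)$ preserves $|z|\le R_-$. For the second, continue the orbit by a rescuing sequence and apply (4) and (5).

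Fix a controller and the readings $r_0,\dots,r_{n-1}$. This fixes $u_0,\dots,u_n$. Call $z_0$ *surviving* if it is compatible with these readings and $|z_i|\le R_+$ for $1\le i\le n$.

Along surviving orbits the Jacobian is $D+O(\varepsilon)$. In a norm adapted to $D$, it preserves a cone of aperture $C\varepsilon$ about $e_u$. As $z_0$ varies, we therefore have

$$\frac{dz_{i+1}}{dz_i}=\lambda+O(\varepsilon),\qquad \frac{d(r_i-v_i)}{dz_i}=1+O(\varepsilon),$$

where $r_i-v_i$ stands for the true interval minus $t_F$. Both functions are monotone, so by induction the surviving set is an interval. Let $2\mu V\ell_n$ be the length of its image in the coordinate $z_n$. In particular $\ell_0=1$.

Write $\kappa=1+C\varepsilon$ and $\Lambda(L,y)=\big|[0,L]\cap[y,y+1]\big|$. Whatever $u_n$ is, the condition $|z_{n+1}|\le R_+$ retains a $z_n$-interval of length at most $2\mu V\min(\ell_n,\kappa\theta)$. The corresponding true drip intervals fill a segment of length $2VL_n$. The reading $r_n$ then retains the part of this segment within $V$ of the measured value. Consequently

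$$L_n\le\kappa^2\mu\min(\ell_n,\theta),\qquad \ell_{n+1}\le\kappa\,\Lambda(L_n,y_n), \tag{15}$$

where $y_n$ is $r_n/2V$ shifted by a function of the earlier readings.

On compatible values, the joint density of $(z_0,r_0,\dots,r_{n-1})$ is $(2\mu V)^{-1}(2V)^{-n}$. Also $|dz_n/dz_0|\ge(\mu/\kappa)^n$ on the surviving set. Hence

$$\operatorname{Prob}(T>n)\le\Big(\frac\kappa\mu\Big)^n\int\ell_n\,dy_0\cdots dy_{n-1}. \tag{16}$$

To evaluate this integral, define $\Phi_0(\ell)=\ell$ and $\Phi_{n+1}=\mathcal T\Phi_n$, where

$$(\mathcal T\Phi)(\ell)=\frac1\mu\int\Phi\big(\Lambda(\mu\min(\ell,\theta),y)\big)\,dy .$$

For $0\le\tau\le1$, the quantity $(\Lambda(L,y)-\tau)_+$ is the measure of the set of $x$ such that $[x,x+\tau]$ lies in both $[0,L]$ and $[y,y+1]$. Integrating first over $y$ gives

$$\int(\Lambda(L,y)-\tau)_+\,dy=(1-\tau)(L-\tau)_+ .$$

Subtracting this from the case $\tau=0$, we obtain

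$$\int\min(\Lambda(L,y),\tau)\,dy=\tau L+(1-\tau)\min(L,\tau). \tag{17}$$

With $\psi_j(\ell)=\min(\ell,\theta\mu^{-j})$, it follows that

$$\Phi_1=\psi_0,\qquad \mathcal T\psi_j=\theta\mu^{-j}\,\psi_0+(1-\theta\mu^{-j})\,\psi_{j+1}.$$

These are the transitions of our Markov chain. Thus, for $n\geq1$, $\Phi_n$ is the average of $\psi_j$ over the position $j$ of the chain after $n-1$ steps. Since $\psi_j(1)=\theta\mu^{-j}$ is the probability of jumping next to 0, we get $\Phi_n(1)=P_n$.

By (17), both $\Phi_j$ and $L\mapsto\int\Phi_j(\Lambda(L,y))\,dy$ are nondecreasing, concave and zero at the origin. Any such function $F$ satisfies $F(\kappa x)\le\kappa F(x)$. So (15) gives

$$\int\Phi_j(\ell_{i+1})\,dy_i\le\kappa^3\mu\,\Phi_{j+1}(\ell_i).$$

Applying this $n$ times in (16), from the last reading backwards, we obtain $\operatorname{Prob}(T>n)\le\kappa^{4n}P_n$.

To attain the bound, let the controller track an interval of candidate values of $z_0$, initially the whole range. At step $n$ it does the following.

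1. It finds the midpoint $\hat z_n$ of the image of the interval in the coordinate $z_n$, and applies $u_n=-\operatorname{sat}(\lambda\hat z_n/b)$.
2. It keeps the candidates with $\mu|z_n-\hat z_n|\le R_--C\varepsilon^2$.
3. It discards those incompatible with the new reading.

If no candidate remains, it applies $u=0$. By (10) and induction, all retained candidates have $|z_{n+1}|\le R_-$. For $n=0$ this is immediate, because $\hat z_0=u_0=0$.

Step 2 retains a $z_n$-length of at least $2\mu V\min(\ell_n,\theta/\kappa)$, where $\ell_n$ now refers to the candidates. Hence (15) and (16) hold with the inequalities reversed and $\kappa$ replaced by $1/\kappa$. The same argument gives $\operatorname{Prob}(T>n)\ge\kappa^{-4n}P_n$.

The generating function of the first return of the chain to 0 is

$$H(s)=\sum_{j\ge0}s^{j+1}\,\theta\mu^{-j}\prod_{i<j}(1-\theta\mu^{-i}).$$

It is analytic for $|s|<\mu$, and the sum telescopes at $s=1$ to give $1-H(1)=\prod_{j\geq 0}(1-\theta\mu^{-j})>0$. The renewal identity $\sum_nP_ns^n=1/(1-H(s))$ therefore holds near $s=1$. Taking $s=\kappa^{\pm4}$ and using $\langle T\rangle=\sum_{n\ge0}\operatorname{Prob}(T>n)$ proves (14).

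Finally, the upper bound applies to a uniform start on any segment parallel to $e_u$ within $O(\varepsilon)$ of the origin. There it reads

$$\operatorname{Prob}(T>n)\le\kappa^{4n}\Phi_n(\ell_0)/\ell_0\le\kappa^{4n}P_n/\ell_0\qquad(n\geq1),$$

which tends to zero. A held orbit has $T=\infty$. By Fubini's theorem, the tap is lost almost surely whenever $X_0$ has a density. This completes the proof of Theorem 1(ii). ∎

As $V$ decreases to $V_c$, the product in (14) diverges like $1/(V-V_c)$, with a large coefficient when the instability is mild. For $\mu=1.24$ and $\theta=0.9$ it equals about $1.5\times10^3$ drops. That noise level is more than ten times the OGY threshold (12).

These results bear on the experiment proposed in [6], in which a magnetic field tunes the viscosity of a magnetorheological fluid. To first order, the viscosity range needed for permanent control is $\mu^2(\mu-1)\rho/|b|$, and no processing of the drip times can reduce it. Rule (9) needs only the linear coefficients in (3). When timing errors dominate, it uses just the last corrected reading, and it differs from the OGY rule above only in holding the field at its limit instead of switching it off. The controller of Theorem 2 also uses the local nonlinear map to track its interval.

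In summary, a leaky tap under small viscosity changes can be held forever if $\theta>1$ and is lost by every controller if $\theta<1$. For pure measurement noise above the threshold, the best possible survival probabilities form a renewal sequence, and the best mean lifetime is the product (14).

The results are local, and they are sharp in the limit of small $\varepsilon$. The viscosity range used in [6], 1.3 about $\beta=3.01$, is not small, so the factors quoted for its multiplier are first-order predictions for that example. We have not treated the borderline $\theta=1$, longer cycles, saddles with several unstable directions, or the chaotic transient that brings the tap near the fixed point. Nor do we claim that the orbits of Proposition 1 lie in chaotic attractors.
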